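\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\arccoth}{arccoth}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[An elementary proof of sharp stability in the hyperbolic space]
{An elementary proof of the sharp stability of Alexandrov's theorem in the hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Ciraolo and Vezzoni: a closed connected hypersurface embedded in the hyperbolic space, with controlled area and touching balls and with nearly constant mean curvature, lies in an annulus whose width is linear in the oscillation of the mean curvature.

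The proof applies the area formula twice to the normal exponential map and uses a Poincar\'e inequality. It needs no moving planes, no estimates for elliptic equations and no compactness argument.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper concerns closed hypersurfaces of the hyperbolic space $\HH^n$, $n\geq 2$, whose mean curvature is nearly constant. The underlying rigidity statement is classical \cite{Al}.

\medskip
\noindent{\bf Alexandrov's theorem.} {\em Geodesic spheres are the only closed, connected, embedded $C^2$ hypersurfaces of $\HH^n$ with constant mean curvature.}
\medskip

Let $S\subset \HH^n$ be a closed, connected, embedded $C^2$ hypersurface and let $\Omega$ be the bounded domain it encloses. We write $H$ for the mean curvature and $\osc(H)=\max_SH-\min_SH$. The \emph{touching ball condition of radius $\rho$} asks that each point of $S$ lie on the boundary of two open balls of radius $\rho$, one inside $\Omega$ and one outside. Our aim is a simple proof of the following result of Ciraolo and Vezzoni \cite[theorem 1.1]{CV2}.

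\begin{theorem}\label{main}
Given $n\geq2$ and $\rho,A>0$, there are $\ep,C>0$, depending only on $n,\rho,A$, with the following property. Suppose that a closed, connected, embedded $C^2$ hypersurface $S\subset\HH^n$ has area at most $A$, satisfies the touching ball condition of radius $\rho$, and has $\osc(H)\leq\ep$. Then for some $\cO\in\HH^n$ and $0<r\leq R$ we have
\[
S\subset\overline{\B}_R(\cO)\setminus \B_r(\cO)\qquad\text{and}\qquad R-r\leq C\osc(H)\,.
\]
\end{theorem}

The touching ball condition persists when $\rho$ is decreased, so only upper bounds on $\rho^{-1}$ and on the area enter the constants. As observed in \cite{CV2}, the linear rate cannot be improved. We also recover the topological part of \cite[corollary 1.2]{CV2}.

\begin{corollary}\label{graph}
In theorem \ref{main}, $\ep$ can be chosen so that $S$ is a $C^2$ radial graph about $\cO$. In particular $S$ is diffeomorphic to a sphere.
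\end{corollary}

The proofs of theorem \ref{main} that we know of are the original one and its extension to space forms and other curvature functions in \cite{CRV}. Like the Euclidean proof in \cite{CV1}, they quantify the method of moving planes by means of Harnack chains, Carleson estimates and a quantitative Hopf lemma. Integral methods have been used in the hyperbolic space in \cite{Sc,SX}; the estimate in \cite{Sc} allows an $L^1$ deviation of $H$, but it has H\"older rate and requires $C^{2,\beta}$ bounds. In the Euclidean space more is known (see e.g. \cite{CM,FZ,GP2,JN,MP1,MP2}). There, linear bounds on $R-r$ in all dimensions are also obtained by reducing to nearly spherical sets and studying the mean curvature equation on the sphere \cite{GP1,KM}.

Let us outline the argument. Let $N$ be the inward unit normal. We will see that $h:=\max_SH>1$, so that $T:=\arccoth h$ is the radius of the sphere with mean curvature $h$. Define
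\begin{equation}\label{defP}
P\colon S\to\HH^n\,,\qquad P(x)=\exp_x(TN_x)\,.
\end{equation}
On a sphere this map sends every point to the center. The first step shows that in general it is nearly constant in $L^2$.

\begin{theorem}\label{center}
There are $\ep_0,C>0$, depending only on $n,\rho,A$, such that if $S$ is as in theorem \ref{main} with $\ep_0$ in place of $\ep$, then some point $\cO\in P(S)$ satisfies
\[
\int_S d(P(x),\cO)^2\,dx\leq C\osc(H)^2\,.
\]
\end{theorem}

Write $u=d(P,\cO)$. The Poincar\'e inequality bounds $\|u\|_{L^2}^2$ by the failure of $S$ to be umbilical, up to an error $C\osc(H)^2$. Covering $\Omega$ by normal geodesics bounds this failure in turn by $C\osc(H)(\|u\|_{L^2}+\osc(H))$, and theorem \ref{center} follows. In the second step we cover a small ball about $\cO$ by normal geodesics. This shows that if $S$ deviates from $\partial\B_T(\cO)$ by $M>\osc(H)$, then $u\geq M/2$ on a set of definite area. Hence $M\leq C\osc(H)$.

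Several of the ideas come from earlier work. The covering of $\Omega$, combined with Minkowski's formula, is the proof of Alexandrov's theorem by Montiel and Ros \cite{MR}, which builds on \cite{HK} (see also \cite{Br}). In $\RR^n$ it was used to control the traceless second fundamental form in \cite[appendix]{CM}, and it was quantified further in \cite{JN}. Gaining a linear rate by absorbing one factor of a deficit is a device used for the torsion function in \cite{Fe,MP1}, and theorem \ref{center} is analogous to the Euclidean estimate for the Gauss map in \cite[theorem 3.9]{MP2}. The second step is a version, for distance spheres, of the Alexandrov--Bakelman--Pucci estimate for contact sets \cite{Ca,San,Sav}. What we add is the combination of these ideas through the map $P$. It removes the need for an auxiliary boundary value problem, a stability theorem for umbilical hypersurfaces or a linearization at the sphere. Alexandrov's theorem is not used, and it follows as the case $\osc(H)=0$.

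\section{Preliminaries}

From now on $S=\partial\Omega$ is a closed, connected, embedded $C^2$ hypersurface of area at most $A$ satisfying the touching ball condition of radius $\rho$, and
\[
\de:=\osc(H)\,.
\]
The letters $c,C$ denote positive constants which depend only on $n,\rho,A$ and may change from line to line. We write $g$ and $d$ for the hyperbolic metric and distance, $\B_r(y)$ for open balls, and $|E|_g$ for hyperbolic area or volume. The principal curvatures $\kappa_1,\dots,\kappa_{n-1}$ are signed so that they equal $\coth r$ on a sphere of radius $r$, and $H$ is their average. We measure the failure of umbilicity by
\[
\mu:=\sum_{i=1}^{n-1}(\kappa_i-H)^2\,.
\]

\subsection{The normal exponential map}
Consider the $C^1$ map
\[
\Phi\colon S\times\RR\to\HH^n\,,\qquad \Phi(x,t)=\exp_x(tN_x)\,,
\]
and the functions
\[
\lambda_i=\cosh t-\kappa_i(x)\sinh t\,,\qquad \lambda=\cosh t-H(x)\sinh t\,,\qquad J=\lambda_1\cdots\lambda_{n-1}\,.
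\]
By the Jacobi equation $Y''=Y$, the differential of $\Phi$ sends the $i$-th principal direction to $\lambda_i$ times its parallel transport along the normal geodesic. So the Jacobian of $\Phi$ is $|J|$, and the area formula gives
\begin{equation}\label{area}
\int_{\Phi(K)}f\leq\int_K(f\circ\Phi)\,|J|\,dx\,dt
\end{equation}
for compact $K\subset S\times\RR$ and continuous $f\geq0$. Since $\lambda$ is the average of the $\lambda_i$, the arithmetic-geometric mean inequality gives
\begin{equation}\label{amgm}
|J|\leq|\lambda|^{n-1}\qquad\text{if all $\lambda_i\geq 0$ or all $\lambda_i\leq0$.}
\end{equation}

For $y\in\HH^n$ let $d_-(y)$ be the signed distance from $y$ to $S$, positive in $\Omega$, and let $d_+(y)=\max_{x\in S}d(x,y)$. Both functions are $1$-Lipschitz.

\begin{lemma}\label{contact}
Let $y\in\HH^n$.
\begin{enumerate}
\item[(i)] If $x\in S$ is nearest to $y$ and $t=d_-(y)$, then $y=\Phi(x,t)$ and all $\lambda_i(x,t)\geq0$.
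\item[(ii)] If $x\in S$ is farthest from $y$ and $t=d_+(y)$, then $\Omega\subset \B_t(y)$, $y=\Phi(x,t)$ and all $\lambda_i(x,t)\leq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The case $t=0$ is trivial. Otherwise $\B_{|t|}(y)$ misses $S$ and touches it at $x$, from inside if $t>0$ and from outside if $t<0$. Hence $y=\Phi(x,t)$, and comparing second fundamental forms at $x$ gives $\kappa_i\leq\coth t$ or $\kappa_i\geq-\coth|t|$, respectively.

(ii) The complement of $\overline\B_t(y)$ is connected, unbounded and misses $S$, so $\Omega\subset\B_t(y)$. The two boundaries touch at $x$. Hence $y=\Phi(x,t)$ and $\kappa_i\geq\coth t$.
\end{proof}

Applying (i) to the centers of the touching balls, we get
\begin{equation}\label{curv}
|\kappa_i|\leq\coth\rho\qquad\text{on }S\,.
\end{equation}

\subsection{Minkowski's formulas}
Given $\cO\in\HH^n$, let $V=\cosh d(\cO,\cdot)$ and let $W=-g(\nabla V,N)$ be its outward normal derivative on $S$. The function $V$ is smooth, with $|\nabla V|=\sinh d(\cO,\cdot)$ and $\nabla^2V=Vg$. Thus $V''=V$ along unit speed geodesics, so that
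\begin{equation}\label{VPhi}
V(\Phi(x,t))=V(x)\cosh t-W(x)\sinh t\,.
\end{equation}
Taking traces, we have $\Delta V=nV$ in $\HH^n$ and $\Delta_SV=(n-1)(V-HW)$ on $S$. The divergence theorem then gives
\begin{equation}\label{mink}
n\int_\Omega V=\int_SW\,,\qquad\int_S(V-HW)=0\,.
\end{equation}

\section{Uniform estimates from the touching ball condition}

Here we bound the diameter and the Poincar\'e constant of $S$. The arguments are standard, and we include them to make the dependence of the constants clear.

\begin{lemma}\label{local}
There is $s=s(\rho)>0$ such that, for every $x\in S$, we have $|S\cap\B_s(x)|_g\geq c$, and $S\cap\B_{3s}(x)$ lies in an open set $U_x\subset S$ on which
\[
\min_{a\in\RR}\int_{U_x}|f-a|^2\leq C\int_{U_x}|df|^2\qquad\text{for all }f\in C^1(S)\,.
\]
\end{lemma}

\begin{proof}
Use the ball model, with metric $4(1-|p|^2)^{-2}|dp|^2$, and let $\nu$ be the Euclidean inward unit normal. We may assume $x=0$ and $\nu_0=e_n$. The touching balls at points $p\in S$ with $|p|\leq1/2$ are Euclidean balls of radius at least some $b=b(\rho)\in(0,1/2)$. For such $p$, the open Euclidean balls of radius $b$ centered at $p+b\nu_p$ and at $p-b\nu_p$ therefore lie inside and outside $\overline\Omega$, respectively. An inner ball and an outer ball are disjoint, so $|p\pm b(\nu_p+e_n)|\geq2b$. Adding the squares of these two inequalities, we obtain
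\[
\nu_p\cdot e_n\geq1-\frac{|p|^2}{2b^2}\,.
\]
Hence $\nu\cdot e_n\geq3/4$ on $U_x:=S\cap Q$, where $Q=\{(p',p_n):|p'|<b/2,\ |p_n|<b/2\}$.

The bottom of $Q$ lies in the outer ball at $0$, and its top lies in the inner one. So each upward vertical segment across $Q$ meets $S$. It does so only once, because at every intersection it enters $\Omega$ transversally. Thus $U_x$ is the graph of a $C^2$ function on the disc $\{|p'|<b/2\}$, which vanishes at $0$ and has slope at most $1$. On $Q$ the hyperbolic and Euclidean metrics are comparable, so the Poincar\'e inequality of the disc transfers to $U_x$.

Finally take $s=b/3$. Since $\B_t(0)=\{|p|<\tanh(t/2)\}$, we have $\B_{3s}(0)\subset Q$, and $\B_s(0)$ contains the part of the graph over $\{|p'|<\frac12\tanh(s/2)\}$.
\end{proof}

\begin{proposition}\label{poincare}
There is $D=D(n,\rho,A)$ such that $\diam S\leq D$ in $\HH^n$. Moreover
\[
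\min_{a\in\RR}\int_S|f-a|^2\leq C\int_S|df|^2\qquad\text{for all }f\in C^1(S)\,.
\]
\end{proposition}

\begin{proof}
Take a maximal set of points $x_1,\dots,x_k\in S$ with mutual distances at least $2s$. The balls $\B_s(x_i)$ are disjoint, so $k\leq A/c$ by lemma \ref{local}. The open sets $G_i=S\cap\B_{2s}(x_i)$ cover the connected set $S$. Hence any two of them are joined by a chain of at most $k$ such sets in which consecutive ones intersect. In particular $\diam S\leq4sk$.

Let $a_i$ be the minimizing constant for $f$ on $U_{x_i}$. If $z\in G_i\cap G_j$, then $U_{x_i}\cap U_{x_j}$ contains $S\cap\B_s(z)$, whose area is at least $c$. Integrating $|a_i-a_j|^2\leq2|f-a_i|^2+2|f-a_j|^2$ over this set gives $|a_i-a_j|^2\leq C\int_S|df|^2$. Along the chains this bound extends to all pairs $i,j$. Summing over the sets $U_{x_i}$ proves the inequality with $a=a_1$.
\end{proof}

Lemma \ref{contact}(ii) with $y\in S$ shows that $h=\max_SH\geq\coth D>1$, while $h\leq\coth\rho$ by \eqref{curv}. Therefore $T=\arccoth h$ is well defined and
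\begin{equation}\label{T}
\rho\leq T\leq D\,.
\end{equation}

\section{Proof of theorem \ref{center}}

Set $\ep_0=\frac12(\coth D-1)$ and assume $\de\leq\ep_0$. Then $H$ takes values in the fixed compact interval $I=[1+\ep_0,\coth\rho]$.

\subsection{Choice of the center}
We have $P=\Phi(\cdot,T)$ and $\lambda_i(x,T)=(h-\kappa_i)\sinh T$, so
\[
|dP|^2=\sinh^2T\,\sum_{i}(\kappa_i-h)^2\leq C(\mu+\de^2)\,.
\]
Use the ball model with the origin on $S$. Then $P$ takes values in $\overline\B_{2D}(0)$, where hyperbolic and Euclidean lengths and distances are comparable. Proposition \ref{poincare}, applied to the coordinates of $P$, gives $a\in\RR^n$ with $\int_S|P-a|^2\leq C\int_S(\mu+\de^2)$. Let $\cO$ be a point of $P(S)$ closest to $a$ in the Euclidean sense, so that $|P-\cO|\leq2|P-a|$. Then $u(x):=d(P(x),\cO)$ satisfies
\begin{equation}\label{first}
\int_Su^2\leq C\int_S\mu+C\de^2\,.
\end{equation}
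Since $\cO\in P(S)$, \eqref{T} also gives
\begin{equation}\label{bounded}
d_+(\cO)\leq2D\,,\qquad u\leq3D\,.
\end{equation}

Define $V$ and $W$ with this choice of $\cO$, and set $Z=V-HW$ on $S$. The derivative of \eqref{VPhi} at $t=T$ is $(V-hW)\sinh T$. Its absolute value is at most $|\nabla V|(P(x))=\sinh u(x)$. By \eqref{T} and \eqref{bounded} we conclude that
\begin{equation}\label{Z}
|Z|\leq\frac{\sinh u}{\sinh T}+\de\,|W|\leq C(u+\de)\,.
\end{equation}

\subsection{Covering the domain}
We claim that
\begin{equation}\label{second}
\int_S\mu\leq C\de\int_S|Z|\,.
\end{equation}
Let
\[
K=\{(x,t)\in S\times[0,\infty):\ \lambda_i(x,t)\geq0\text{ for all }i\}\,.
\]
This closed set is contained in $\{0\leq t\leq\arccoth H(x)\}$, which is the part of $S\times[0,\infty)$ where $\lambda\geq0$. By lemma \ref{contact}(i) we have $\Omega\subset\Phi(K)$, so \eqref{area} and \eqref{mink} give
\begin{equation}\label{lower}
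\int_SW=n\int_\Omega V\leq n\int_K(V\circ\Phi)\,J\,.
\end{equation}
On the other hand, \eqref{VPhi} can be written as $V\circ\Phi=Z\cosh t-W\partial_t\lambda$, and $\lambda$ goes from $1$ to $0$ as $t$ goes from $0$ to $\arccoth H$. Therefore
\begin{equation}\label{upper}
n\int_K(V\circ\Phi)\,\lambda^{n-1}\leq n\int_S\int_0^{\arccoth H}(V\circ\Phi)\,\lambda^{n-1}\,dt\,dx=\int_S\big(\alpha(H)Z+W\big)\,,
\end{equation}
where
\[
\alpha(\xi)=n\int_0^{\arccoth\xi}\cosh t\,(\cosh t-\xi\sinh t)^{n-1}\,dt\,.
\]
The function $\alpha$ is smooth on $(1,\infty)$, hence Lipschitz on $I$. Subtracting \eqref{lower} from \eqref{upper} and using $\int_SZ=0$ from \eqref{mink}, we find
\begin{equation}\label{deficit}
n\int_K(V\circ\Phi)\,(\lambda^{n-1}-J)\leq\int_S\big(\alpha(H)-\alpha(h)\big)Z\leq C\de\int_S|Z|\,.
\end{equation}

It remains to bound the left hand side from below. We have $V\geq1$, and $\lambda^{n-1}\geq J$ on $K$ by \eqref{amgm}. For $0\leq t\leq\rho/2$, \eqref{curv} gives
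\[
c\leq\frac{\sinh(\rho-t)}{\sinh\rho}\leq\lambda_i\leq\frac{\sinh(\rho+t)}{\sinh\rho}\leq C\,.
\]
So $S\times[0,\rho/2]\subset K$, and on this set Taylor's formula yields
\[
\log\lambda_i\leq\log\lambda+\frac{\lambda_i-\lambda}{\lambda}-c(\lambda_i-\lambda)^2\,.
\]
When we sum over $i$ the linear terms cancel, and we obtain
\[
\lambda^{n-1}-J\geq J\log\frac{\lambda^{n-1}}{J}\geq c\sum_i(\lambda_i-\lambda)^2=c\,\mu\sinh^2t\,.
\]
Integrating over $S\times[0,\rho/2]$ shows that the left hand side of \eqref{deficit} is at least $c\int_S\mu$. This proves \eqref{second}.

Now \eqref{first}, \eqref{second}, \eqref{Z} and the Cauchy--Schwarz inequality give
\[
\|u\|_{L^2(S)}^2\leq C\de\,\|u\|_{L^2(S)}+C\de^2\,,
\]
and hence $\|u\|_{L^2(S)}\leq C\de$. \qed

\section{Proof of theorem \ref{main}}\label{proofmain}

Assume $\de\leq\ep_0$ and keep $\cO$ and $u$ as above. Set
\[
r=d_-(\cO)\,,\qquad R=d_+(\cO)\,,\qquad M=\max\{R-T,\,T-r\}\,.
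\]
Then $0\leq R-r\leq2M$, and $M\leq3D$ by \eqref{T} and \eqref{bounded}. We claim that
\begin{equation}\label{claim}
M\leq C\de\,.
\end{equation}
We may assume $M>\de$. Choose $f\in\{d_-,d_+\}$ with $|f(\cO)-T|=M$.

Let $y\in\B_{M/4}(\cO)$ and $t=f(y)$. Since $f$ is $1$-Lipschitz,
\[
\tfrac34M\leq|t-T|\leq\tfrac54M\,,
\]
and in particular $|t|\leq5D$. By lemma \ref{contact} there is $x\in S$ such that $y=\Phi(x,t)$ and \eqref{amgm} applies at $(x,t)$. Since $h=\coth T$, we have
\[
|\lambda(x,t)|=\left|\frac{\sinh(T-t)}{\sinh T}+(h-H(x))\sinh t\right|\leq C(M+\de)\leq CM\,.
\]
Hence $|J(x,t)|\leq C_1M^{n-1}$, with $C_1=C_1(n,\rho,A)$. Moreover $y$ and $P(x)$ lie on the same normal geodesic, at distance $|t-T|$ from each other, so
\[
u(x)\geq|t-T|-d(y,\cO)\geq M/2\,.
\]

Let $E=\{x\in S:u(x)\geq M/2\}$. We have shown that $\B_{M/4}(\cO)$ is contained in the image under $\Phi$ of the compact set
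\[
\big\{(x,t)\in E\times[T-2M,T+2M]:\ |J(x,t)|\leq C_1M^{n-1}\big\}\,.
\]
The area formula \eqref{area} gives
\[
cM^n\leq|\B_{M/4}(\cO)|_g\leq4C_1M^n\,|E|_g\,,
\]
that is, $|E|_g\geq c$. By theorem \ref{center},
\[
cM^2\leq\int_Eu^2\leq C\de^2\,,
\]
which proves \eqref{claim}.

Finally choose $\ep\leq\ep_0$ so small that \eqref{claim} gives $M\leq\rho/2$ whenever $\de\leq\ep$. Then $r\geq T-M\geq\rho/2>0$. So $\cO\in\Omega$, and $r$ and $R$ are the least and the greatest distance from $\cO$ to $S$. Thus $S\subset\overline\B_R(\cO)\setminus\B_r(\cO)$ and $R-r\leq2M\leq C\osc(H)$. \qed

\section{Proof of corollary \ref{graph}}

With $\ep$ as in section \ref{proofmain} we have $\B_r(\cO)\subset\Omega\subset\B_R(\cO)$ and $R-r\leq\rho$. Let $x\in S$. The inner touching ball at $x$ lies in $\B_R(\cO)$, so its center $\Phi(x,\rho)$ is at distance at most $R-\rho$ from $\cO$. The outer one misses $\B_r(\cO)$, so its center $\Phi(x,-\rho)$ is at distance at least $r+\rho$ from $\cO$. By \eqref{VPhi},
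\[
2W(x)\sinh\rho=V(\Phi(x,-\rho))-V(\Phi(x,\rho))\geq\cosh(r+\rho)-\cosh(R-\rho)>0\,.
\]
Hence a geodesic ray from $\cO$ leaves $\Omega$ transversally whenever it meets $S$, and so it meets $S$ exactly once. The radial projection $S\to\partial\B_r(\cO)$ is therefore a $C^2$ diffeomorphism. \qed

\end{document}
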